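# The second term in a problem of Steinhaus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $s(d)$ be the largest $N$ for which some sequence in $[0,1)$ has the following property: for every $n\le N$, its first $n+d$ terms meet each of the intervals $[i/n,(i+1)/n)$, $0\le i<n$. The case $d=0$ is a problem of Steinhaus, and $s(0)=17$. Anholcer, Bosek, Grytczuk, Gutowski, Przybyło, Pyzik and Zając placed $s(d)$ between roughly $2.25d$ and $5.52d$. We prove that
$$s(d)=\frac{d}{1-\ln 2}+\kappa\sqrt d+O(d^{1/2-c})$$
for absolute constants $\kappa$ and $c>0$. We express $\kappa$ through an optimization problem on empty triangles in a random planar lattice, and show that $17<\kappa<25$.

## 1. Introduction

Steinhaus [16] asked how many points can be placed one after another in $[0,1)$ so that the first two lie in different halves, the first three in different thirds, and so on. The answer is $17$, as shown by Warmus [20] and by Berlekamp and Graham [3].

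The latter authors also allowed $d$ spare points. A sequence $(x_1,\dots,x_{N+d})$ in $[0,1)$ is *$(n+d)$-piercing of order $N$* if $\{x_1,\dots,x_{n+d}\}$ meets $[\frac in,\frac{i+1}n)$ whenever $0\le i<n\le N$. Denote the largest possible order by $s(d)$. The exponential upper bound of [3] was reduced to $O(d^3)$ by Graham [10] and Levy [12]. Konyagin [11] showed that $2d\le s(d)<200d$ for large $d$. The best published bounds known to us are those of Anholcer et al. [1]:
$$\Big\lfloor \frac{\ln 2}{1-\ln 2}\,d\Big\rfloor\le s(d)\le \frac{1+\ln 2}{1-\ln 2}\,d+o(d).$$
They conjectured that the lower bound is asymptotically exact. Our main result refutes this and gives the first two terms of $s(d)$, with a power saving in the error.

**Theorem 1.** *There are absolute constants $\kappa$ and $c>0$ such that*
$$s(d)=\frac{d}{1-\ln 2}+\kappa\sqrt d+O(d^{1/2-c}).$$

In Section 3 we define numbers $G_R$ as the values of a stick-breaking problem on $[0,R]$, whose payoff is determined by a random lattice. They identify the second coefficient.

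**Theorem 2.** *The limit $G=\lim G_R$ exists, $G_R=G+O(R^{-1/2})$, and $\kappa=G\,(1-\ln 2)^{-3/2}$. Moreover,*
$$\frac8\pi\big(2\sqrt2-1-\ln 2\big)\le G<4.19,$$
*and hence $17<\kappa<25$.*

We do not obtain a closed form for $\kappa$.

The term $\sqrt d$ arises as follows. A gap slightly longer than $1/n$ may still contain no interval $[\frac im,\frac{i+1}m)$ with $m\le n$. This happens when a certain thin triangle has no integer point, and the extra length is typically of order $n^{-3/2}$. The best possible extra length is governed by the covering radius of the triangle. The main difficulty is to attain it for almost all gaps at once, while splitting only one gap in each round.

Our count of gaps refines an argument of de Bruijn and Erdős [6]; see [5] for recent finite versions of their problem. Farey fractions were applied to $s(d)$ in [1]. Describing gaps by empty triangles in random lattices is an idea familiar from Elkies and McMullen [8]. We use the lattice interpretation of Farey arcs from [2, 4], and results on covering radii that come from the study of Frobenius numbers [13, 18, 19].

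Section 2 relates gaps to triangles, and Section 3 defines $G_R$. Sections 4 and 5 compare $G_R$ with piercing sequences in both directions. The theorems are deduced in Section 6, and Section 7 lists open problems.

**Notation.** Put $\delta=1-\ln 2$. Let $D(N)$ be the least $d\ge0$ admitting an $(n+d)$-piercing sequence of order $N$, and let
$$\gamma(N)=\frac{\delta N-D(N)}{\sqrt N}.$$
Throughout, $R$ is a sufficiently large integer and $N\ge R^A$, where $A$ is a sufficiently large absolute constant. All implied constants, including the exponent in $R^{O(1)}$, are absolute and independent of $A$. Thus $R^{O(1)}$ is negligible against each fixed power of $N$ that occurs below. We set $M=\lfloor N/2\rfloor$ and $\eta=R^{-5}$.

## 2. Gaps via empty triangles

A *cell of level $m$* is an interval $[\frac im,\frac{i+1}m)$. An open interval is *$n$-safe* if it contains no cell of level at most $n$. Every open interval of length at most $1/n$ is $n$-safe, and every $n$-safe interval has length at most $2/n$.

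For $a<b$, consider the open triangle
$$T(a,b)=\{(y,z): y<0,\ ay<z<by+1\}.$$
For a planar lattice $\Lambda$, let $h_\Lambda(a,b)$ be the largest $r$ such that some translate of $rT(a,b)$ misses $\Lambda$. If $I=(a,b)$, we also write $h_\Lambda(I)$. For intervals $I'\subseteq I$ we have
$$h_\Lambda(I')\le h_\Lambda(I)\le \frac{|I|}{|I'|}\,h_\Lambda(I').\tag{1}$$
The first inequality holds because $T(I)\subseteq T(I')$. The second holds because $(b-a)T(a,b)$ is a translate of $\{0<y<1,\ ay<z<by\}$, which grows with $(a,b)$.

**Lemma 3.** *Let $0\le a<b\le1$, let $k,n$ be positive integers, and put $r=n(b-a)-k$.*

1. *If $k-1$ points cut $(a,b)$ into $(n-1)$-safe intervals, then $r\le h_{\mathbb Z^2}(a,b)$.*
2. *If $r>0$ and the closure of $(n,na)+rT(a,b)$ has no integer point, then the $k$ equal parts of $(a,b)$ are $n$-safe.*

*Proof.* We may assume $r>0$. Then
$$(n,na)+rT(a,b)=\{(m,i): m<n,\ ma<i<mb-k\},$$
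and this triangle lies in the half-plane $m>0$. An integer point $(m,i)$ in it gives $k$ cells of level $m<n$ inside $(a,b)$. One of these cells avoids all $k-1$ cutting points. This proves (1).

For (2), suppose that one of the equal parts contains a cell of level $m\le n$. Then all parts are longer than $1/m$. So $\lfloor my\rfloor$ increases by at least one across each part, and by at least two across the given part. Hence $i=\lfloor ma\rfloor+1$ satisfies $ma<i\le mb-k$, and $(m,i)$ lies in the closed triangle. ∎

A *random lattice* means a lattice of covolume one chosen according to the Haar probability measure. Let $\rho(\Lambda)$ be the covering radius of the triangle with vertices $(0,0),(1,0),(0,1)$ with respect to $\Lambda$. We use three known facts. Every lattice of covolume one has $\rho\ge\sqrt3$ [9]. For a random lattice, $\mathbb E\rho=8/\pi$ and $\mathbb P(\rho>t)=O(t^{-2})$. The last two follow from Marklof's identification of the law of $\rho$ with the limit law of Frobenius numbers [13], together with Ustinov's results on that law [18, 19]; see [17, Section 1].

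Since $T(a,b)$ has area $1/(2(b-a))$, these facts give
$$h_\Lambda(a,b)\ge\sqrt{3(b-a)},\qquad \mathbb E\,h_\Lambda(a,b)=\frac8\pi\sqrt{b-a},\qquad \mathbb P\big(h_\Lambda(a,b)>t\sqrt{b-a}\big)=O(t^{-2}).\tag{2}$$
For any $Z\ge0$ with $\mathbb P(Z>t)=O(t^{-2})$ and any event $E$, integrating the tail gives
$$\mathbb E(Z\mathbf 1_E)=O\big(\sqrt{\mathbb P(E)}\big).\tag{3}$$

**Lemma 4.** *Let $|a|,|b|\le 2R$ and $b-a\ge\frac12$. Then $T(a,b)$ has diameter $O(R)$ and inradius $\Omega(1/R)$. Changing $a$ and $b$ by at most $\xi\le R^{-3}$ moves its vertices by $O(\xi R)$. If $|a-a'|$, $|b-b'|$ and $\|g-\mathrm{Id}\|$ are at most $R^{-3}$, where $g$ is a linear map, then*
$$h_{g\Lambda}(a',b')=(1+O(1/R))\,h_\Lambda(a,b).$$

*Proof.* The vertices are $(0,0)$, $(0,1)$ and $-(1,a)/(b-a)$. The area is $1/(2(b-a))$ and the perimeter is $O(R/(b-a))$. This gives the first two assertions.

The vertices of $g^{-1}T(a',b')$ are within $O(R^{-2})$ of those of $T(a,b)$. So this triangle lies between two copies of $T(a,b)$ dilated about the incenter by factors $1\pm O(1/R)$. ∎

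We now rescale near a point $x$. Put
$$\Psi_x(m,i)=\big(m/\sqrt N,\ \sqrt N(i-mx)\big),\qquad \Lambda_x=\Psi_x\mathbb Z^2.$$
The lattice $\Lambda_x$ has covolume one and depends only on $x$ modulo $1$. The map $\Psi_x$ sends $T(x+\alpha/N,x+\alpha'/N)$ onto $\sqrt N\,T(\alpha,\alpha')$. Therefore
$$h_{\mathbb Z^2}(x+\alpha/N,\ x+\alpha'/N)=N^{-1/2}h_{\Lambda_x}(\alpha,\alpha').\tag{4}$$

Let $p_1/q_1\le x<p_2/q_2$ be the neighbors of $x$ among the reduced fractions with denominator at most $\sqrt N$. The vectors $(q_1,p_1)$ and $(q_2,p_2)$ form a basis of $\mathbb Z^2$. Call $x$ *regular* if $q_1,q_2\ge\sqrt N/R^2$. In that case $|q_jx-p_j|\le R^2/\sqrt N$, so the vectors $\Psi_x(q_j,p_j)$ have length at most $2R^2$. By Lemma 4,
$$h_{\Lambda_x}(0,R)=O(R^3)\qquad\text{for regular }x.\tag{5}$$

The next lemma contains a quantitative form of the equidistribution of closed horocycles [15].

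**Lemma 5.** *Let $x$ be uniform in $[0,1)$.*

1. *The function $H(x)=h_{\Lambda_x}(-5,5)$ satisfies $\mathbb P(H>t)=O(t^{-2})$.*
2. *One can couple $x$ with a random lattice $\Lambda$ so that, with probability $1-O(R^{-2})$, the point $x$ is regular and $\Lambda_x=g\Lambda$ for some $g$ with $\|g-\mathrm{Id}\|\le R^{-3}$.*

*Proof.* Let $\lambda$ be the length of a shortest nonzero vector of $\Lambda_x$. A reduced basis has vectors of length $O(1/\lambda)$, so $H=O(1/\lambda)$. If $\lambda<\sigma\le1$, then $mx$ is within $\sigma/\sqrt N$ of an integer for some $1\le m<\sigma\sqrt N$. This has probability at most $2\sigma^2$, which proves (1).

For (2), we use the coordinates of [2, Theorem 1.1]. A random lattice is spanned by $(u,-tu)$ and $(v,u^{-1}-tv)$, where $(u,v,t)$ has density $6/\pi^2$ on the region
$$0<u,v\le 1<u+v,\qquad 0\le t<1/(uv).$$
The lattice $\Lambda_x$ has coordinates $(q_1/\sqrt N,\ q_2/\sqrt N,\ N(x-p_1/q_1))$. Each coprime pair with $q_1,q_2\le\sqrt N<q_1+q_2$ belongs to exactly one Farey arc.

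Divide space into cubes of side $\sigma=R^{-10}$. Keep those lying in the above region and in $\{u,v\ge R^{-2}\}$. There are $R^{O(1)}$ of them. They carry all but $O(R^{-2})$ of the Haar measure: the excluded strips have measure $O(R^{-2})$, and the boundary cubes have volume $O(\sigma R^4)$.

A square of side $\sigma\sqrt N$ in $[0,\sqrt N]^2$ contains $\frac6{\pi^2}\sigma^2N+O(\sqrt N\log N)$ coprime pairs. So the two probabilities of a kept cube differ by $O(N^{-1/2}\log N)$. We can therefore couple the two points so that they lie in the same kept cube with probability $1-O(R^{-2})$. On this event $x$ is regular. The two basis matrices have entries $O(R^2)$ and differ by $O(\sigma R^4)$, so $g=\mathrm{Id}+O(R^{-4})$. ∎

## 3. Stick-breaking in a random lattice

A pattern models the first $M$ rounds of a piercing sequence in a short window, with lengths multiplied by $N$ and times divided by $N$.

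A *pattern* $\Pi$ consists of points $y_0<\dots<y_k$ in $[0,R]$, where $k\ge0$, and a *birth time* in $[0,\frac12]$ for each inner point $y_1,\dots,y_{k-1}$. We impose two conditions:

- Every gap $(y_{j-1},y_j)$ has length in $[1,2]$.
- For each $0<\theta\le\frac12$, the inner points born by time $\theta$ cut $[y_0,y_k]$ into segments of length at most $1/\theta$.

The pattern is *trivial* if $k=0$. A *piece* of $\Pi$ is either a gap longer than $1$ or a maximal run of consecutive gaps of length $1$, viewed as one interval. Write $\ell(Y)$ for the common length of the gaps in a piece $Y$. The *value* of $\Pi$ in a lattice $\Lambda$ is
$$V(\Pi,\Lambda)=\sum_{\text{pieces }Y}\ell(Y)\,h_\Lambda(Y).$$

Let $\mu$ be the measure on $[1,2]$ with an atom of mass $\delta$ at $1$ and density $\ell^{-2}$ on $(1,2]$. Its total mass is $\frac12+\delta$, and $\int\ell\,d\mu=1$. A random pair $(\Lambda,\Pi)$ is *admissible* if $\Lambda$ is a random lattice and the following hold.

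- **(P1)** For every Borel set $S$, the expected number of gaps with length in $S$ is at most $R\mu(S)$.
- **(P2)** For every $\theta\ge0$, the expected number of inner points born by time $\theta$ is at most $R(\theta+\delta)$.
- **(P3)** $\mathbb E(y_k-y_0)\ge R-10$.

The pattern may depend on the lattice in any way. Define
$$G_R=\frac1R\,\sup\big\{\mathbb E\,V(\Pi,\Lambda):(\Lambda,\Pi)\text{ admissible}\big\}.$$

**Lemma 6.** *We have*
$$\Big(1-\frac2R\Big)\frac8\pi\big(2\sqrt2-1-\ln2\big)\le G_R\le 4.185.$$
*Moreover, $\mathbb E(V\mathbf 1_E)=O(R\sqrt{\mathbb P(E)})$ for every admissible pair and every event $E$.*

*Proof.* For the lower bound, form a stationary renewal tiling of the line, independent of $\Lambda$. To make a tile, draw $\ell$ with density $2\ell^{-2}$ on $(1,2]$.

- If $\ell>1/\ln2$, the tile is a single gap of length $\ell$.
- Otherwise it is a gap of length $1$ followed by a gap of length $\ell$. The point between them is born at time $1/(1+\ell)$.

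The ends of tiles are born alternately at times $0$ and $\frac15$, with a random parity. Tiles have mean length $2$, so the gap lengths have intensity $\mu$. Every tile is shorter than $\frac52$, so the condition on birth times holds.

The intensity of points born by time $\theta$ is $\frac14<\delta$ for $\theta<\frac15$. It is $\frac12<\frac15+\delta$ for $\frac15\le\theta<\frac{\ln2}{1+\ln2}$. For the remaining $\theta\le\frac12$ it is
$$\frac12+\delta-\frac{1-2\theta}{1-\theta}\le\theta+\delta.$$
Thus the points in $[0,R]$ form an admissible pattern, in which every gap is a piece. By (2), its expected value is at least $(R-2)\frac8\pi\int\ell^{3/2}d\mu$. This is the stated lower bound.

For the upper bound, (1) gives $V\le\sum_I|I|h_\Lambda(I)$, where the sum is over gaps. If $I$ has length $\ell$ and $y\in I$, then (1) also gives
$$h_\Lambda(y-1,y+1)\ge \frac{|I\cap(y-1,y+1)|}{\ell}\,h_\Lambda(I).$$
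The numerator has integral $2\ell-1$ over $y\in I$. Hence
$$\ell\, h_\Lambda(I)\le w(\ell)\int_I h_\Lambda(y-1,y+1)\,dy,\qquad w(\ell)=\frac{\ell^2}{2\ell-1}\le\frac43.$$
Together with (2) and (3), this proves the last assertion of the lemma. Since the integrand is at least $\sqrt6$, we also get
$$V\le\frac43\int_0^R\big(h_\Lambda(y-1,y+1)-\sqrt6\big)\,dy+\sqrt6\sum_I|I|\,w(|I|).$$
Taking expectations and using (P1),
$$G_R\le\frac43\Big(\frac{8\sqrt2}\pi-\sqrt6\Big)+\sqrt6\Big(\delta+\frac12+\frac{\ln3}4\Big)<4.185.\qquad∎$$

In the next two sections we divide $[1,2]$ into *classes*. One class is $\{1\}$, and the others are the $R^5$ half-open intervals of length $\eta$ that partition $(1,2]$. Every class $S$ has $\mu(S)\ge\eta/4$.

## 4. From piercing sequences to patterns

**Proposition 7.** $\gamma(N)\le G_R+O(1/R)$.

*Proof.* Let $d=D(N)$. We may assume $d\le\delta N$, since otherwise $\gamma(N)<0$. Take an $(n+d)$-piercing sequence of order $N$. Moving its terms slightly to the right, we make them distinct and nonzero. Let $P_n$ be the set of its first $n+d$ terms.

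**Counting gaps.** The set $P_M$ cuts $(0,1)$ into $M+d+1$ gaps. They are $M$-safe, so each has length at most $5/N$. For a gap $I$, let $t(I)$ be the largest $t\le N$ such that $I$ is $(t-1)$-safe. Thus $M<t(I)\le N$. Put
$$\operatorname{ex}(I)=|I|-1/t(I).$$

For $M\le n<N$, let $\nu(n)$ be the number of gaps with $t(I)\le n$. Each of them contains a point of $P_n\setminus P_M$, so $\nu(n)\le n-M$. Partial summation gives
$$\sum_I\frac1{t(I)}=\frac{M+d+1}N+\sum_{n=M}^{N-1}\frac{\nu(n)}{n(n+1)}.$$
Since the gaps have total length one, it follows that
$$\sum_I\operatorname{ex}(I)=\delta-\frac dN+\Delta+O(1/N),\qquad \Delta=\sum_{n=M}^{N-1}\frac{n-M-\nu(n)}{n(n+1)}\ge0.\tag{6}$$

Lemma 3 gives $\operatorname{ex}(I)\le h_{\mathbb Z^2}(I)/t(I)$. If $\operatorname{ex}(I)>0$, then $1/t(I)<|I|$. So by (1) and (4),
$$\max(\operatorname{ex}(I),0)\le N^{-1/2}\int_IH.\tag{7}$$
Lemma 5 shows that $\int_0^1H=O(1)$. Combining this with (6) and (7), we obtain
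$$\Delta+\sum_I|\operatorname{ex}(I)|=O(N^{-1/2}),\qquad d=\delta N+O(\sqrt N).\tag{8}$$

Suppose $n-M-\nu(n)=b$ for some $n$. As $\nu$ is nondecreasing, the numerator in $\Delta$ is at least $b/2$ at every integer in $[n-b/2,n]$. Thus $\Delta=\Omega(b^2/N^2)$, and so $b=O(N^{3/4})$.

Assign a gap $I$ to the class containing $N/t(I)$. By the last estimate and (8), a class $S$ receives
$$N\mu(S)+O(N^{3/4})\le(1+1/R)N\mu(S)\tag{9}$$
gaps. Call a gap *exceptional* if $|\operatorname{ex}(I)|>N^{-5/4}$. By (8), there are $O(N^{3/4})$ exceptional gaps.

**Extracting a pattern.** Couple $x$ and $\Lambda$ as in Lemma 5, and let $W=[x+1/N,\ x+(R-1)/N]$, taken modulo $1$. We say that *success* occurs if the event of Lemma 5(2) holds, $x<1-R/N$, and no exceptional gap meets $W$. Failure has probability $O(R^{-2})$, and in that case we take a trivial pattern.

On success, let $z_0<\dots<z_k$ be the points of $P_M$ in $W$. Put $y_0=N(z_0-x)$. Draw each $y_j-y_{j-1}$ independently from $\mu$ conditioned on the class of $(z_{j-1},z_j)$. Each of these lengths is within $2\eta$ of $N(z_j-z_{j-1})$, and so
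$$|y_j-N(z_j-x)|\le 2R\eta.$$
The points $y_j$ therefore lie in $[0,R]$, and $y_k-y_0\ge R-7$. If an inner point $z_j$ first appears in $P_n$, where $0\le n\le M$, give $y_j$ the birth time $n/((1+1/R)N)$.

We check the condition on birth times. Let $n=\lfloor(1+1/R)\theta N\rfloor$. The condition is immediate if $\theta\le1/R$ or $n\ge M$. Otherwise, a segment $(y_i,y_j)$ at time $\theta$ comes from an interval $(z_i,z_j)$ that avoids $P_n$, and this interval is $n$-safe. By Lemma 3, (4) and (5),
$$n(z_j-z_i)\le1+O(R^3N^{-1/2}).$$
Hence $y_j-y_i\le(1+4\eta)N/n\le1/\theta$, as required.

A given point or gap lies in $W$ with probability at most $(R-2)/N$. So (P1) follows from (9). Likewise (P2) holds, because at most $(1+1/R)(\theta+\delta)N$ points of $P_M$ receive a birth time at most $\theta$. Finally, (P3) follows from the bound on the failure probability. Thus $(\Lambda,\Pi)$ is admissible.

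**Comparing values.** Let $\Sigma$ be the sum of $\operatorname{ex}(I)$ over the gaps contained in $W$. On success, a piece $Y=(y_i,y_j)$ comes from gaps with a common value $t(I)=t$. By Lemma 3, (4) and Lemma 4, these gaps contribute
$$\frac{t(z_j-z_i)-(j-i)}t\le\frac{h_{\mathbb Z^2}(z_i,z_j)}t\le(1+O(1/R))N^{-3/2}\ell(Y)h_\Lambda(Y).$$
On failure, (7) gives $\Sigma\le N^{-1/2}\int_x^{x+R/N}H$. By (3), failure contributes at most $O(N^{-3/2})$ to the expectation. Therefore
$$\mathbb E\Sigma\le RN^{-3/2}\big(G_R+O(1/R)\big).$$

On the other hand, every gap lies in $W$ with probability $(R+O(1))/N$. By (8),
$$\mathbb E\Sigma=\frac RN\Big(\sum_I\operatorname{ex}(I)+O(R^{-1}N^{-1/2})\Big).$$
Comparing the last two formulas with (6) completes the proof. ∎

## 5. From patterns to piercing sequences

A *labeled gap* is an open interval $I$ together with an integer label $n\in(M,N]$, such that $I$ is $n$-safe and $|I|\le2/N$. Its *excess* is $|I|-1/n$. The class of the label $n$ is the class containing $N/n$. Our aim is to partition $[0,1]$ into labeled gaps of large total excess, using each label below $N$ exactly once.

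Let $V'(\Pi,\Lambda)$ be the value of $\Pi$ with the first piece omitted if that piece is a run of unit gaps. A *realization of $\Pi$ at $x$* is a sequence $z_0<\dots<z_k$ whose gaps are labeled so that the following hold.

- **(R1)** $|N(z_0-x)-y_0|\le\eta$. For each $j$, the label of $(z_{j-1},z_j)$ is in the class of $y_j-y_{j-1}$, and $|N(z_j-z_{j-1})-(y_j-y_{j-1})|\le2\eta$.
- **(R2)** No label other than $N$ is repeated.
- **(R3)** The total excess is between $(1-3/R)N^{-3/2}V'(\Pi,\Lambda_x)$ and $N^{-3/2}V'(\Pi,\Lambda_x)$.

The key lemma says that any sufficiently large supply of labels allows a realization at almost every location.

**Lemma 8.** *For each class $S\ne\{1\}$, let $F_S$ be a set of at least $N/R^6$ labels of class $S$, none smaller than $N/2+N^{3/4}$. Let $X\subseteq[2/N,\,1-(R+2)/N]$ be a set of regular points at mutual distances at least $1/N$. Then for all but $R^{O(1)}N^{3/4}$ points $x\in X$, every pattern has a realization at $x$ with labels in $\{N\}\cup\bigcup_SF_S$.*

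*Proof.* Write $\mathbf e(t)=e^{2\pi\mathrm it}$ and $U=R^{21}$.

**Step 1: discarding points.** Call an integer $q$ with $0<|q|\le N$ *forbidden* if $|q|\le N^{1/4}$, or if
$$\Big|\sum_{n\in F_S}\mathbf e(qN/n)\Big|\ge N^{7/8}\qquad\text{for some }S.$$
The numbers $N/n$ with $n\in F_S$ are $1/N$-separated modulo $1$. For such points, the dual large sieve inequality [14] gives
$$\sum_{|q|\le N}\Big|\sum_{n\in F_S}\mathbf e(qN/n)\Big|^2=O(N|F_S|)=O(N^2).$$
So at most $R^{O(1)}N^{1/4}$ integers are forbidden.

For $x\in X$ with Farey neighbors $p_1/q_1$ and $p_2/q_2$, and for $u\in\mathbb Z^2$, put
$$(q_u,p_u)=u_1(q_1,p_1)+u_2(q_2,p_2).$$
If $0<\|u\|_\infty\le U$, this vector is nonzero and
$$|q_u|\le2U\sqrt N,\qquad |q_ux-p_u|\le2UR^2/\sqrt N<1.$$
In particular $q_u\ne0$. For a fixed value $q$ of $q_u$, the second inequality confines $x$ to at most $|q|+1$ intervals of total length $O(UR^2/\sqrt N)$. These contain at most $R^{O(1)}\sqrt N$ points of $X$.

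After discarding $R^{O(1)}N^{3/4}$ points, we may therefore assume that no $q_u$ with $0<\|u\|_\infty\le U$ is forbidden. Fix a remaining point $x$ and a pattern.

**Step 2: equidistribution of labels.** With $\mathbb T=\mathbb R/\mathbb Z$, define
$$\chi(m,i)=(q_1i-p_1m,\ q_2i-p_2m)\in\mathbb T^2,\qquad \Phi_a(n)=\big(\chi(n,na),\ \chi(0,N/n)\big)\in\mathbb T^4,$$
where $a\in[x-1/N,\ x+(R+1)/N]$. The Weyl sum of the points $\Phi_a(n)$, $n\in F_S$, at the frequency $(u,v)$ is
$$\sum_{n\in F_S}\mathbf e(nq_ua+q_vN/n).$$
Suppose that $0<\|(u,v)\|_\infty\le U$. If $u=0$, the sum has modulus less than $N^{7/8}$ by Step 1.

If $u\ne0$, the sum has period $1/|q_u|$ in $a$, and this period exceeds the length of the range of $a$. By Parseval's identity, the integral of its squared modulus over that range is at most $|F_S|/|q_u|\le N^{3/4}$. So its modulus is at most $N^{15/16}$ outside a set of measure $N^{-9/8}$.

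Call $a$ *good* if all these sums, for all $S$, have modulus at most $N^{15/16}$. The points that are not good have total measure at most $R^{O(1)}N^{-9/8}$.

The Erdős–Turán–Koksma inequality [7, Theorem 1.21] bounds the discrepancy of a finite sequence in $\mathbb T^4$ by a constant times the sum of $1/U$ and the moduli of its normalized Weyl sums with nonzero frequencies of norm at most $U$. For good $a$, this bound is $O(R^{-21})$. A cube of side $\eta$ has volume $R^{-20}$. Consequently,
$$\text{each cube of side }\eta\text{ in }\mathbb T^4\text{ contains }\Phi_a(n)\text{ for at least }\tfrac12N/R^{26}\text{ labels }n\in F_S.\tag{10}$$

**Step 3: a target for each piece.** Consider a piece $(\alpha,\alpha')$ consisting of $j$ gaps of length $\ell$. Put
$$h=h_{\Lambda_x}(\alpha,\alpha'),\qquad \omega^*=(1-2/R)\,\ell hN^{-3/2}.$$
By (2) and (5), we have $1\le h=O(R^3)$.

We claim that there is a *target* $w\in\mathbb T^2$ with the following property. Suppose that $n$ is a label in the class of $\ell$, that $|N(a-x)-\alpha|\le3R\eta$, and that $\chi(n,na)$ is within $\eta$ of $w$ in each coordinate. Then for every $0<\omega\le\omega^*$, the $j$ equal parts of $(a,b)$, where $b=a+j/n+\omega$, are $n$-safe.

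Take a translate of $hT(\alpha,\alpha')$ that misses $\Lambda_x$. Shrink it about its incenter by the factor $1-1/R$. The result is a triangle
$$Q+h'T(\alpha,\alpha'),\qquad h'=(1-1/R)h.$$
By Lemma 4, its distance from $\Lambda_x$ is $\Omega(h/R^2)$. Set $w=\chi(\Psi_x^{-1}Q)$.

The linear map defining $\chi$ sends $(q_1,p_1)$ to $(0,-1)$ and $(q_2,p_2)$ to $(1,0)$. Since $x$ is regular, our hypothesis on $\chi(n,na)$ puts $\Psi_x(n,na)$ within $O(\eta R^2)$ of $Q+\Lambda_x$. The triangle in Lemma 3(2) has $r=n\omega$, and its image under $\Psi_x$ is
$$\Psi_x(n,na)+\sqrt N\,n\omega\ T\big(N(a-x),\,N(b-x)\big).$$
Here $\sqrt N\,n\omega\le h'$, and the two slopes are within $O(R\eta)$ of $\alpha$ and $\alpha'$. By Lemma 4, some lattice translate of this image lies within distance $O(h/R^3)$ of the shrunken triangle. Its closure therefore misses $\Lambda_x$, and Lemma 3(2) proves the claim.

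**Step 4: laying the pattern.** Lay the initial run of unit gaps, if there is one, with gaps of length $1/N$ and label $N$. Condition (R1) allows $z_0$ to range over an interval of length $2\eta/N$. We can therefore choose it so that this run ends at a good point, or so that $z_0$ is good if there is no such run.

The rest of the pattern splits into *moves*. A move is a gap longer than $1$, together with the run of unit gaps following it, if any. Suppose that a move starts at a good point $a$, and that its first gap has class $S$. Give that gap a label $n\in F_S$ and its full excess $\omega_1^*$. It then ends at $b=a+1/n+\omega_1^*$. Give the following run, if present, the label $N$ and its own full excess, divided equally among its gaps.

We have
$$\chi(N,Nb)=\chi\big(N,N(a+\omega_1^*)\big)+\chi(0,N/n),$$
and the first summand does not depend on $n$. Thus both pieces meet their targets whenever $\Phi_a(n)$ lies in a prescribed cube of side $\eta$. By (10), at least $\frac13N/R^{26}$ labels do this and have not yet been used in the pattern.

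The move ends at $1/n$ plus a quantity independent of $n$. By Step 3, we may reduce the excess of its last piece by any amount in $[0,N^{-2}]$. The numbers $1/n$ are $N^{-2}$-separated, so the attainable endpoints form a set of measure at least $1/(3R^{26}N)$. This set contains a good point, from which we start the next move.

Every gap laid in this way satisfies (R1). In particular, the accumulated displacement never exceeds $3R\eta/N$, as Step 3 requires. Each excess is $O(R^3N^{-3/2})$ and each label is at least $N/2+N^{3/4}$, so all gaps have length at most $2/N$. Conditions (R2) and (R3) hold by construction. ∎

**Proposition 9.** $\gamma(N)\ge G_R-O(R^{-1/2})$.

*Proof.* Take an admissible pair with $\mathbb EV\ge RG_R-1$, and couple its lattice with a uniform point $x$ by Lemma 5. When the event of Lemma 5(2) fails, replace $\Pi$ by a trivial pattern. The resulting pair $(x,\Pi)$ satisfies (P1) and (P2), and $\Pi$ has expected length at least $R-11$.

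An initial run has value at most $h_\Lambda(0,R)$, whose mean is $O(\sqrt R)$. So Lemmas 4 and 6 give
$$\mathbb E\,V'(\Pi,\Lambda_x)\ge R\big(G_R-O(R^{-1/2})\big).$$
Nontrivial patterns occur only at regular points, so $V'(\Pi,\Lambda_x)\le R^{O(1)}$ always.

**Choosing locations.** Put $\varepsilon=R^{-1/2}$, and divide $[0,1]$ into $J=\lfloor N^{1/4}\rfloor$ equal *districts*. The following choices are made independently for each district. With probability $\varepsilon$, declare the district *free*. Otherwise, take an arithmetic progression with difference $(R+10)/N$ and a uniformly random offset. Its points $x$ for which $[x-5/N,\ x+(R+5)/N]$ lies in the district are called *anchors*. Give each anchor a pattern drawn from the conditional law of $\Pi$ given $x$.

Let $\varphi(x,\Pi)$ be a statistic bounded by $R^{O(1)}$. Its sum over all anchors has mean
$$(1-\varepsilon)\frac N{R+10}\,\mathbb E\varphi+O(R^{O(1)}J)$$
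and standard deviation at most $R^{O(1)}N/\sqrt J$. By Chebyshev's inequality, we can fix an outcome in which any $R^{O(1)}$ given statistics are within $N^{15/16}$ of their means. We can also require the free districts to have total length $\varepsilon+O(N^{-1/16})$.

Apply this to the length of the pattern, to $V'$, to the number of gaps in each class, and to the number of inner points born by each time $j/R$, $0\le j\le R$. The patterns at the anchors then have the following totals:

- (a) at most $(1-\varepsilon)N\mu(S)+O(N^{15/16})$ gaps in each class $S$;
- (b) length at least $(1-\varepsilon)N-O(N/R)$;
- (c) value $\sum V'\ge N(G_R-O(R^{-1/2}))$;
- (d) at most $(1-\varepsilon)(\theta+\delta)N+O(N/R)$ inner points born by time $\theta$, for every $0\le\theta\le1$.

**Realizing the patterns.** Put $K=\lceil R^{3/4}\rceil$. Reserve the labels below $N$ that are multiples of $K$ or are smaller than $N/2+N^{3/4}$. Choose a maximal family of nontrivial patterns that can be realized at their anchors with unreserved labels, without repeating any label below $N$.

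By (a), every class $S\ne\{1\}$ still contains at least
$$(\varepsilon-1/K)N\mu(S)-O(N^{15/16})\ge N/R^6$$
unused and unreserved labels. By Lemma 8 and maximality, at most $R^{O(1)}N^{3/4}$ nontrivial patterns remain unrealized. We discard these and the trivial patterns. Properties (a)–(d) persist.

**Joining the realizations.** The uncovered parts of the non-free districts are intervals of length at least $4/N$. By (b), their total length is $O(1/R)$. We fill them with gaps longer than $1/N$, labeled by reserved multiples of $K$. Only $O(N/R)$ labels are needed in total, which is $o(N/K)$.

While the unfilled part of such an interval is longer than $3.6/N$, lay a gap of length $1/n$, where $n$ is an unused multiple of $K$ with $N/n\in[1.1,1.2]$. The remainder has length $\lambda/N$ with $2.4<\lambda\le3.6$.

There are $\Omega(N/K)$ multiples $n$ of $K$ with $N/n\in[\lambda/2+0.01,\ \lambda/2+0.05]$. For each of them, let $n'$ be the largest multiple of $K$ such that $N/n+N/n'\ge\lambda$. Then $n'\ne n$ is a label, and the map $n\mapsto n'$ is $O(1)$-to-one. So for some $n$, both labels are unused. Lay a gap of length $1/n$ with label $n$, and give the remaining gap the label $n'$. That gap has length at most $1/n'$ and excess $-O(K/N^2)$. The total excess of all joining gaps is therefore $-O(K/N)$.

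**Filling the free districts.** Let $c_S$ count the gaps of class $S$ laid so far. Since $\int\ell\,d\mu=1$, properties (a) and (b) imply
$$\sum_S|c_S-(1-\varepsilon)N\mu(S)|=O(N/R).$$
Hence, for every interval $B\subseteq(1,2]$, the number of unused labels with $N/n\in B$ is
$$\varepsilon N\mu(B)+O(N/R).\tag{11}$$
The reciprocals of the unused labels below $N$ sum to $\varepsilon\ln2+O(1/R)$.

Going from left to right through the free districts, lay gaps of length $1/n$ for all these labels, in increasing order of $n$. Then continue with gaps of length $1/N$ and label $N$ until the free districts are full. Whenever a gap would cross the end of a district, truncate it. The truncations cost $O(J/N)$ in excess. By (11), the free districts contain $\varepsilon(\frac12+\delta)N+O(N/R)$ gaps.

We have now partitioned $[0,1]$ into labeled gaps, and each label below $N$ occurs exactly once. Let $d$ be the number of gaps with label $N$, and let $E$ be the total excess. By (c) and (R3),
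$$N^{-1/2}\big(G_R-O(R^{-1/2})\big)\le E\le R^{O(1)}N^{-1/2}.$$
Summing the lengths gives $1=\sum_{M<n<N}1/n+d/N+E$. Thus
$$d=\delta N-NE+O(1).\tag{12}$$

**Ordering the points.** It remains to find nested sets $P_1\subseteq\dots\subseteq P_N\subset[0,1)$ such that $0\in P_n$, $|P_n|\le n+d$, and $P_n$ cuts $[0,1]$ into $n$-safe gaps. Listing the points in order of appearance, with arbitrary padding, then gives an $(n+d)$-piercing sequence of order $N$.

For $M\le n\le N$, let $P_n$ consist of all left endpoints of our gaps, together with the midpoints of the gaps whose labels are at most $\min(n,N-1)$. The halves have length at most $1/N$, so all gaps of $P_n$ are $n$-safe. Also,
$$|P_n|\le(N-1-M+d)+(n-M)\le n+d.$$

For $n<M$, put $\theta=n/N$. Always include the endpoints of districts, of realizations and of joining gaps, except the point $1$. There are $O(N/R)$ such points. Inside each realization, include the inner points born by time $(1+2\eta)\theta$. If this time is at most $\frac12$, then by (R1) the resulting gaps have length at most $1/n$. Otherwise all inner points are present, and the gaps are $M$-safe. By (d), we have used at most
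$$(1-\varepsilon)(\theta+\delta)N+O(N/R)$$
points so far.

In each free district, group consecutive gaps into pairs, and consecutive pairs into quadruples. Always include the endpoints of the quadruples and of the at most three leftover gaps, again except the point $1$. Include the middle point of a quadruple when $n>N/8$. Include the middle point of a pair when the pair is longer than $1/n$. Every gap has length at most $2/N$, so these rules produce nested sets with $n$-safe gaps.

A pair longer than $1/n$ must contain a label smaller than $2n$, and these labels were laid consecutively. By (11), up to an error $O(N/R)$, the number of points used in the free districts is at most $\varepsilon N$ times
$$\tfrac14\big(\tfrac12+\delta\big)\ \text{ if }\theta\le\tfrac18,\qquad \tfrac12\big(\tfrac12+\delta\big)\ \text{ if }\tfrac18<\theta\le\tfrac14,\qquad \theta+\tfrac\delta2\ \text{ if }\tfrac14<\theta<\tfrac12.$$
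In each case this factor is at most $\theta+\delta-\frac1{40}$. Therefore
$$|P_n|\le n+\delta N-\varepsilon N/40+O(N/R)\le n+d,$$
where the last inequality uses (12) and the upper bound on $E$.

We conclude that $D(N)\le d$. Now (12) and the lower bound on $E$ prove the proposition. ∎

## 6. Proofs of the main results

*Proof of Theorems 1 and 2.* By Propositions 7 and 9,
$$|\gamma(N)-G_R|=O(R^{-1/2})\qquad\text{whenever }N\ge R^A.$$
Comparing two values of $R$ at the same large $N$ shows that $(G_R)$ is a Cauchy sequence. Its limit $G$ satisfies $G_R=G+O(R^{-1/2})$. Taking $R=\lfloor N^{1/A}\rfloor$ and $c=1/(2A)$, we obtain
$$D(N)=\delta N-G\sqrt N+O(N^{1/2-c}).$$

By definition, $D(s(d))\le d<D(s(d)+1)$. Hence
$$d=\delta\,s(d)-G\sqrt{s(d)}+O\big(s(d)^{1/2-c}\big).$$
This first gives $s(d)=d/\delta+O(\sqrt d)$. Substituting back yields
$$s(d)=\frac d\delta+\frac{G}{\delta^{3/2}}\sqrt d+O(d^{1/2-c}).$$

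The bounds on $G$ follow from Lemma 6. Numerically, $2.89<G<4.19$ and $0.1699<\delta^{3/2}<0.16998$. Thus $17<\kappa<25$. ∎

## 7. Final remarks

The most immediate open problem is to evaluate $\kappa$. The lower bound $17.007\ldots$ comes from patterns that ignore the lattice. We expect that adapting the pattern to the lattice does strictly better, but we have not proved this. We have also made no attempt to optimize the very small exponent $c$, and the true order of the error term remains unknown.

There is a related question for infinite sequences. Anholcer et al. [1] showed that the least possible linear growth of a function $f$ admitting an infinite $f$-piercing sequence is $n/\ln2$. Here the first $f(n)$ terms must meet every cell of level $n$, for all $n$. Heuristically, such an extremal sequence must cut almost every gap nearly in half, which leaves no room to adapt the pattern to the lattice. This suggests that the mean covering radius itself gives the second term.

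**Conjecture 10.** *An infinite $f$-piercing sequence with $f(n)=(n-b\sqrt n)/\ln2+o(\sqrt n)$ exists if and only if $b\le 8/\pi$.*
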